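\documentclass[twocolumn,journal]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorems}{Theorem}
\newtheorem{lemmas}{Lemma}
\newtheorem{corollarys}{Corollary}
\newtheorem{propositions}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Explicit Entanglement-Assisted Quantum Codes of High Rate: Constructions and Asymptotic Performance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entanglement-assisted concatenated quantum codes (EACQCs) with random component codes attain the quantum Gilbert-Varshamov (GV) bound, but the known explicit families stay well below it. For a binary $[[n,k,d;c]]$ code with $d\geq\delta n$, the GV bound corresponds to a net redundancy $(n-k+c)/n$ of $(1+o(1))\delta\log_2(1/\delta)$ as $\delta\to0$. The explicit EACQCs of Fan \emph{et al.} have the coefficient $4$ in place of $1$. The best published explicit codes with prescribed entanglement have $10/3$, and the best published quaternary codes lead to $3/2$ with no control of the entanglement. In this work, we lower the coefficient to $4/3$ for every amount of entanglement, from none to maximal. We first use an automorphism of order three of the Garcia-Stichtenoth tower to obtain quaternary codes that exceed the Katsman-Tsfasman bound at high rates. Shortening them gives maximal-entanglement codes whose redundancy is asymptotically one third of that of Fan \emph{et al.} Finally, we concatenate a small fraction of the qubits with a second code, which lets us prescribe the entanglement. All the codes are constructed deterministically in polynomial time and are decoded in polynomial time up to half their designed distance.
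\end{abstract}

\section{Introduction}\label{sec1}

\IEEEPARstart{Q}{uantum} error-correcting codes (QECCs) are most useful when they can be written down and decoded efficiently. In the stabilizer formalism, a binary QECC comes from a quaternary code that contains its dual \cite{crss}. Entanglement-assisted quantum error-correcting codes (EAQECCs) remove this condition at the price of ebits shared in advance by the sender and the receiver \cite{bdh,wb}. An $[[n,k,d;c]]_2$ code sends $k$ qubits and consumes $c$ ebits. It is therefore natural to measure its cost by the \emph{net redundancy}
\begin{equation}
\Delta=\frac{n-k+c}{n},
\end{equation}
which is one minus the net transmission rate.

The quantum Gilbert-Varshamov (GV) bound for EAQECCs \cite{ghmr} gives long codes of relative distance $\delta$ with
\begin{equation}\label{gv}
\Delta\leq H_2(\delta)+\delta\log3=\delta\log(1/\delta)+O(\delta).
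\end{equation}
Here $H_2$ is the binary entropy function, and logarithms are to base two. For standard QECCs, this bound was recently improved by a factor of order $n$ in the size of the code \cite{yz}, and it was approached by low-density parity-check codes \cite{mstw}. Both results use random choices. The explicit families of \cite{alt,clx,mat} come from algebraic geometry (AG) codes. Explicit entanglement-assisted quantum AG codes with maximal entanglement were given in \cite{pereira}, and Matsumoto and \"Ozbudak \cite{mo} recently gave families whose entanglement can be prescribed.

Entanglement-assisted concatenated quantum codes (EACQCs) were introduced in \cite{pnas}. Fan, Cheng, Luo, Li and Cao \cite{fan} showed that EACQCs with random component codes attain the GV bound. They also constructed two explicit families with maximal entanglement. At high rates the better of the two satisfies
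\begin{equation}\label{bfan}
\Delta\leq4\mu\delta+\frac{2}{2^\mu-1},
\end{equation}
where $\mu$ is an integer parameter. The best choice of $\mu$ gives $(4+o(1))\delta\log(1/\delta)$ as $\delta\to0$. We call this number $4$ the \emph{coefficient} of the construction. The GV bound has the coefficient $1$.

Smaller coefficients are available elsewhere. The standard QECCs of \cite{alt,mat} and the binary EAQECCs obtained by field expansion in \cite{mo} have the coefficient $10/3$. In the form given in \cite{mat,mo}, their bound is
\begin{equation}\label{bmat}
\Delta\leq\frac{10}{3}\mu\delta+\frac{2}{2^\mu-1}.
\end{equation}
Two further bounds follow directly from published results. Applying the Hermitian construction to AG codes over $\F_{4^\mu}$, as in \cite{pereira}, and expanding the symbols into qubits gives
\begin{equation}\label{bherm}
\Delta\leq2\mu\delta+\frac{2}{2^\mu-1}.
\end{equation}
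Applying it to the quaternary subfield subcodes of Katsman and Tsfasman \cite{kt} and Wirtz \cite{wirtz} (see \cite[Theorem 42]{cr}) gives
\begin{equation}\label{bkt}
\Delta\leq\frac32\mu\left(\delta+\frac{2}{2^\mu-1}\right),
\end{equation}
with no control of $c$. The coefficient of (\ref{bkt}) is $3/2$. We know of no smaller one that follows from a published polynomial-time construction.

In this work, we obtain the coefficient $4/3$ for every amount of entanglement (Theorem~\ref{main}). The gain comes from new quaternary codes. We spread each quaternary symbol over an orbit of three points of a curve by means of the binary $[3,2,2]$ code. This doubles the weight of every word, so the degree of the divisor must be doubled too. However, half of the resulting parity checks are squares of other checks, and a third of the rest vanish by symmetry. This leaves $2/3$ of a check per unit of distance, where \cite{kt,wirtz} need $3/4$. We then reach maximal entanglement by shortening. To reach any other amount, including zero, we encode a few extra qubits with a second code whose cost is of lower order.

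Several ingredients have earlier sources. The removal of checks that are powers of other checks is the method of \cite{kt,wirtz}. The link between constacyclic codes and concatenated cyclic codes is classical \cite{jensen}, and Dumer and Zinoviev \cite{dz} found quaternary codes of distance five with less redundancy than BCH codes. An involution of a curve was used for stabilizer codes in \cite{mat}. The argument with principal minors follows Carlet \emph{et al.} \cite{carlet}. Protecting the receiver's halves of the ebits by a second code is due to Brun, Devetak and Hsieh \cite{catalytic}, and appending coordinates to change a Gram matrix is the idea of quantum Construction X \cite{ls}. Our improvement concerns explicit codes of small relative distance. We do not reach the GV bound, and earlier explicit bounds remain better when $\delta$ is not small.

The rest of the paper has five sections. Section~\ref{sec2} recalls the facts we need on EAQECCs and AG codes. Section~\ref{sec3} constructs the quaternary codes. Section~\ref{sec4} treats maximal entanglement. Section~\ref{sec5} treats prescribed entanglement and proves the main theorem. Section~\ref{sec6} concludes.

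\section{Preliminaries}\label{sec2}

\subsection{Entanglement-Assisted Quantum Error-Correcting Codes}

Write $\F_4=\{0,1,\omega,\omega^2\}$. Up to a phase, a Pauli error on $n$ qubits is a vector $(x|z)\in\F_2^{2n}$, which we identify with $x+\omega z\in\F_4^n$. Its weight is the Hamming weight of this quaternary vector. The symplectic form is
\begin{equation}
\langle(x|z),(x'|z')\rangle=x\cdot z'+z\cdot x'.
\end{equation}
For a list of vectors $h_1,\ldots,h_\rho$, the \emph{syndrome} of an error $v$ is $(\langle h_j,v\rangle)_j$, and the \emph{Gram matrix} is $(\langle h_i,h_j\rangle)_{i,j}$.

An $(n,\rho,d)$ \emph{check system} is a list of $\rho$ linearly independent vectors of $\F_2^{2n}$ for which every nonzero error of weight less than $d$ has a nonzero syndrome. We call a family of check systems \emph{efficient} if two tasks take deterministic time polynomial in $n$. The first is to produce the list. The second is to recover any error of weight at most $(d-1)/2$ from its syndrome. The same term is used for the codes they define. Running times always refer to fixed field sizes.

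\begin{lemmas}[\cite{bdh,wb,ghmr}]\label{ea}
Suppose that an $(n,\rho,d)$ check system has a Gram matrix of rank $2c$, and that $k=n-\rho+c\geq1$. Then it defines a nondegenerate $[[n,k,\geq d;c]]_2$ EAQECC in which the receiver measures the syndrome. A Clifford encoder can be computed from the list in polynomial time.
\end{lemmas}

Thus $\Delta=\rho/n$, whatever the value of $c$. The code is a standard QECC when $c=0$. It has maximal entanglement, $c=n-k$, exactly when $c=\rho/2$.

\begin{lemmas}[\cite{bdh,wb}]\label{herm}
Let $H$ be a $\kappa\times n$ matrix of rank $\kappa$ over $\F_4$ whose kernel has minimum distance at least $d$. Then the binary components of $Hv^T$ are the syndrome of an $(n,2\kappa,d)$ check system with $c=\mathrm{rank}(HH^\dagger)$, where $H^\dagger$ is the conjugate transpose of $H$.
\end{lemmas}

\subsection{Linear Codes and Algebraic Geometry Codes}

Let $r$ be a power of two. Level $e$ of the Garcia-Stichtenoth tower is the function field $F=\F_{r^2}(x_1,\ldots,x_e)$ defined by
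\begin{equation}\label{tower}
x_{i+1}^r+x_{i+1}=\frac{x_i^r}{x_i^{r-1}+1},\qquad1\leq i<e.
\end{equation}
Let $\mathcal P$ be the set of places at which $x_1$ takes a value in $\F_{r^2}\setminus\F_r$.

\begin{lemmas}[\cite{gs,shum}]\label{gslemma}
Each step of (\ref{tower}) has degree $r$, and the following statements hold.
\begin{itemize}
\item[1)] The genus of $F$ satisfies $g\leq r^e$.
\item[2)] The function $x_1$ has exactly one pole $P_\infty$. It is rational, and its order is $r^{e-1}$.
\item[3)] The set $\mathcal P$ consists of $N=(r-1)r^e$ rational places. Each is determined by the values of $x_1,\ldots,x_e$ at it.
\item[4)] A basis of the Riemann-Roch space $\mathcal L(aP_\infty)$, together with its values on $\mathcal P$, can be computed in time polynomial in $a$ and $N$.
\end{itemize}
\end{lemmas}

Let $C(a)=\{(f(P))_{P\in\mathcal P}:f\in\mathcal L(aP_\infty)\}$.

\begin{lemmas}[\cite{sti,fr,gmr}]\label{ag}
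Let $2g-1\leq a<N$. Then evaluation is injective on $\mathcal L(aP_\infty)$, and $C(a)$ has dimension $a+1-g$. The minimum distance of $C(a)$ is at least $N-a$, and that of $C(a)^\perp$ is at least $a+2-2g$. Each of the two codes can be decoded in polynomial time from any number of errors less than half the stated bound.
\end{lemmas}

Let $\mathcal H$ be the set of pole orders at $P_\infty$ of the nonzero functions that have no other pole. It contains $0$ and is closed under addition. Choosing one such function for each $j\in\mathcal H$ with $j\leq a$ gives a basis of $\mathcal L(aP_\infty)$.

\section{New Constructions of Quaternary Codes From Algebraic Geometry Codes}\label{sec3}

In this section $r=4^s$ with $s\geq1$. Hence $\omega\in\F_r$ and $r\equiv1\pmod3$. We first describe the symmetry of the tower that we use.

\begin{lemmas}\label{sigma}
There is an automorphism $\sigma$ of $F$ over $\F_{r^2}$ with $\sigma x_i=\omega x_i$ for all $i$. It has order three and fixes $P_\infty$. For $P\in\mathcal P$, let $\omega P$ be the place defined by $f(\omega P)=(\sigma f)(P)$. Then $P\mapsto\omega P$ splits $\mathcal P$ into orbits of size three.
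\end{lemmas}
\begin{IEEEproof}
We have $\omega^r=\omega$ and $\omega^{r-1}=1$. So replacing $x_i$ and $x_{i+1}$ by $\omega x_i$ and $\omega x_{i+1}$ multiplies both sides of (\ref{tower}) by $\omega$. Each step has degree $r$, so (\ref{tower}) gives the minimal polynomial of $x_{i+1}$. Therefore $x_1\mapsto\omega x_1$ extends step by step to $\sigma$, which has order three. It fixes $P_\infty$ because $P_\infty$ is the only pole of $x_1$.

Finally, $x_1(\omega P)=\omega x_1(P)$. This value lies outside $\F_r$ and differs from $x_1(P)$. Hence $\omega P\in\mathcal P$ and $\omega P\neq P$.
\end{IEEEproof}

Next we choose a basis that is compatible both with $\sigma$ and with squaring.

\begin{lemmas}\label{basis}
Let $0\leq a<N$. The space $\mathcal L(aP_\infty)$ has a basis $\{f_j:j\in\mathcal H,\ j\leq a\}$ in which $f_j$ has pole order $j$,
\begin{equation}\label{eigen}
\sigma f_j=\omega^jf_j,
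\end{equation}
and $f_{2j}=f_j^2$ whenever $j\in\mathcal H$ and $0<2j\leq a$. The values of the $f_j$ on $\mathcal P$ can be computed in polynomial time.
\end{lemmas}
\begin{IEEEproof}
Let $t$ be a local parameter at $P_\infty$ and put $\zeta=(\sigma t/t)(P_\infty)$. Since $\sigma$ fixes the constants and has order three, $\zeta^3=1$. A function $f$ of pole order $j$ is a unit times $t^{-j}$, so
\begin{equation}
(\sigma f/f)(P_\infty)=\zeta^{-j}.
\end{equation}
Take $f=x_1$. Its pole order $r^{e-1}$ is congruent to $1$ modulo $3$, and so $\zeta^{-1}=\omega$.

Now let $f\in\mathcal L(aP_\infty)$ have pole order $j$, and put
\begin{equation}
f'=f+\omega^{-j}\sigma f+\omega^{-2j}\sigma^2f.
\end{equation}
Then $\sigma f'=\omega^jf'$. Also $(f'/f)(P_\infty)=1+1+1=1$, so $f'$ has pole order $j$.

Define the $f_j$ in increasing order of $j$. If $j>0$ is twice an element of $\mathcal H$, put $f_j=f_{j/2}^2$, which has pole order $j$ and satisfies (\ref{eigen}). Otherwise put $f_j=f'$ for some $f$ of pole order $j$.

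Such an $f$ is found by comparing the bases of $\mathcal L(jP_\infty)$ and $\mathcal L((j-1)P_\infty)$ given by Lemma~\ref{gslemma}. All the steps can be done on vectors of values, since evaluation is injective for $a<N$. On these vectors $\sigma$ acts by a known permutation, and squaring acts coordinatewise.
\end{IEEEproof}

We can now construct the quaternary codes.

\begin{propositions}\label{quat}
Let $G=4^{se}$ and $n_1=(4^s-1)G/3$. Let $d\geq1$, put $\Lambda=d+G$, and suppose that $2\Lambda\leq3n_1$. Then there is an efficient $\F_4$-linear code of length $n_1$ and minimum distance at least $d$ whose redundancy is at most
\begin{equation}
2s\lfloor2\Lambda/3\rfloor.
\end{equation}
\end{propositions}
\begin{IEEEproof}
Put $b=\Lambda-1$. Then $2g\leq2b<N=3n_1$. Take the basis of Lemma~\ref{basis} with $a=2b$. Choose one place $P_i$, $1\leq i\leq n_1$, from each orbit of Lemma~\ref{sigma}.

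For $v\in\F_4^{n_1}$, define a binary vector $\widehat v$ indexed by $\mathcal P$ by
\begin{equation}
\widehat v(\omega^lP_i)=\omega^lv_i+\omega^{2l}v_i^2,\qquad l=0,1,2.
\end{equation}
The right side is the trace of $\omega^lv_i$ to $\F_2$. If $v_i\neq0$, then $\omega^lv_i$ runs through the nonzero elements of $\F_4$, whose traces are $0,1,1$. Hence $v\mapsto\widehat v$ is injective and
\begin{equation}\label{double}
\wt(\widehat v)=2\,\wt(v).
\end{equation}

The syndrome of $\widehat v$ with respect to $C(2b)^\perp$ consists of the sums
\begin{equation}
S_j=\sum_{P\in\mathcal P}\widehat v(P)f_j(P),\qquad j\in\mathcal H,\ j\leq2b.
\end{equation}
By (\ref{eigen}), $f_j(\omega^lP_i)=\omega^{jl}f_j(P_i)$. The sum $\sum_{l=0}^2\omega^{ml}$ equals $1$ if $3\mid m$ and $0$ otherwise. Summing over each orbit therefore gives
\begin{equation}\label{three}
S_j=\begin{cases}
0,&j\equiv0\pmod3,\\
\sum_iv_i^2f_j(P_i),&j\equiv1\pmod3,\\
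\sum_iv_if_j(P_i),&j\equiv2\pmod3.
\end{cases}
\end{equation}
Since $\widehat v$ is binary and $f_{2j}=f_j^2$, we also have
\begin{equation}\label{square}
S_{2j}=S_j^2,\qquad j\in\mathcal H,\ 1\leq j\leq b.
\end{equation}

Let
\begin{equation}
J=\{j\in\mathcal H:b<j\leq2b,\ 3\nmid j\}.
\end{equation}
We claim that the $S_j$ with $j\in J$ determine all the others. If $3\mid j$, which includes $j=0$, then $S_j=0$ by (\ref{three}). If $3\nmid j$ and $j\leq b$, repeated doubling gives an index $2^mj\in J$. Then $S_j$ is the unique $2^m$th root of $S_{2^mj}$ by (\ref{square}). This proves the claim. In particular, if $S_j=0$ for all $j\in J$, then $\widehat v\in C(2b)^\perp$.

Define the code by the equations $S_j=0$, $j\in J$. For $j\equiv1\pmod3$ the equation is equivalent to its square, $\sum_iv_if_j(P_i)^2=0$. So every equation is linear in $v$ with coefficients in $\F_{r^2}$, and it amounts to $2s$ linear equations over $\F_4$. Any $b$ consecutive integers contain at least $\lfloor b/3\rfloor$ multiples of three. Hence
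\begin{equation}
|J|\leq b-\lfloor b/3\rfloor=\lfloor2\Lambda/3\rfloor,
\end{equation}
which proves the bound on the redundancy.

By Lemma~\ref{ag}, the minimum distance of $C(2b)^\perp$ is at least
\begin{equation}
2b+2-2g\geq2\Lambda-2G=2d.
\end{equation}
By (\ref{double}), every nonzero codeword $v$ has weight at least $d$.

Finally, let $v$ be an error of weight at most $(d-1)/2$. Its syndrome gives the $S_j$ with $j\in J$, and the claim gives the remaining $S_j$. We find any vector over $\F_{r^2}$ with this syndrome by linear algebra and decode it in $C(2b)^\perp$. Since $\wt(\widehat v)\leq d-1$, this recovers $\widehat v$, and hence $v$.
\end{IEEEproof}

A small example in genus zero illustrates the count. Take the $15$ points of $\F_{16}^*$ on the projective line, with $f_j=x^j$ and $b=2$. Then $J=\{4\}$, and the argument gives distance $b+1=3$ from one equation over $\F_{16}$. The result is the $[5,3,3]_4$ Hamming code.

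To state the asymptotic parameters, put
\begin{equation}\label{eps}
\varepsilon_s(\delta)=\frac{4s}{3}\left(\delta+\frac{3}{4^s-1}\right).
\end{equation}

\begin{corollarys}\label{classical}
If $\varepsilon_s(\delta)<1$, there is an efficient family of quaternary linear codes with relative distance at least $\delta$ and asymptotic rate at least $1-\varepsilon_s(\delta)$. As $\delta\to0$, a suitable choice of $s$ gives
\begin{equation}\label{epsasym}
\varepsilon_s(\delta)\leq\frac23\delta\log\frac1\delta+O\left(\delta\log\log\frac1\delta\right).
\end{equation}
\end{corollarys}
\begin{IEEEproof}
Take $d=\lceil\delta n_1\rceil$ and let $e\to\infty$. Then $\Lambda/n_1\to\delta+3/(4^s-1)$, which is less than $3/4$. So Proposition~\ref{quat} applies for large $e$ and gives the stated rate.

For the second statement, put
\begin{equation}\label{schoice}
L=\log(1/\delta),\qquad s=\lceil(L+\log L)/2\rceil.
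\end{equation}
Then $L/\delta\leq4^s<4L/\delta$. For small $\delta$ we get $3/(4^s-1)\leq4\delta/L$, and so
\begin{equation}
\varepsilon_s(\delta)\leq\frac23\delta\,(L+\log L+2)\left(1+\frac4L\right).
\end{equation}
This implies (\ref{epsasym}).
\end{IEEEproof}

For quaternary codes, the Katsman-Tsfasman bound has $3/4$ in place of the factor $2/3$ in (\ref{epsasym}), and the GV bound has $1/2$.

\section{EAQECCs With Maximal Entanglement}\label{sec4}

Over larger fields, maximal entanglement is reached by scaling the coordinates \cite{carlet}. For qubits this is not possible, since every nonzero element of $\F_4$ has norm one. We delete coordinates instead, which costs little at high rates.

\begin{lemmas}\label{minor}
Let $B$ be a $\kappa\times\kappa$ matrix over a finite field $K$, and let $Y\subseteq K$ have at least two elements. One can find in polynomial time a vector $y\in Y^\kappa$ such that $B+\diag(y)$ is nonsingular.
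\end{lemmas}
\begin{IEEEproof}
Choose $y_1,y_2,\ldots$ in turn so that every leading principal minor is nonzero. The minor of order $i$ is an affine function of $y_i$. Its slope is the minor of order $i-1$, taken to be $1$ when $i=1$. So at most one value of $y_i$ must be avoided.
\end{IEEEproof}

\begin{propositions}\label{maxent}
Suppose that $\varepsilon=\varepsilon_s(\delta)<1/2$. There is an efficient family of maximal-entanglement $[[n,k,\geq\delta n;n-k]]_2$ EAQECCs with $n\to\infty$ and
\begin{equation}\label{bmax}
\liminf\frac kn\geq1-\frac{\varepsilon}{1-\varepsilon},\qquad
\limsup\Delta\leq\frac{2\varepsilon}{1-\varepsilon}.
\end{equation}
\end{propositions}
\begin{IEEEproof}
Take a code of Corollary~\ref{classical}, of length $n_1$ and redundancy $\kappa\leq(\varepsilon+o(1))n_1$. After row operations and a permutation of the coordinates, its parity-check matrix is $[I_\kappa\ A]$. Apply Lemma~\ref{minor} with $B=AA^\dagger$ and $Y=\{0,1\}$. Delete the columns $i\leq\kappa$ for which $y_i=0$. The remaining matrix $H$ has $n\geq n_1-\kappa$ columns, and
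\begin{equation}
HH^\dagger=\diag(y)+AA^\dagger
\end{equation}
is nonsingular. In particular, $H$ has rank $\kappa$.

A vector on the remaining coordinates can be extended by zeros without changing its weight or its syndrome. So the distance is still at least $\delta n_1\geq\delta n$, and the same decoder applies. Lemmas~\ref{ea} and~\ref{herm} give $c=\kappa$ and $k=n-\kappa$, which is positive for large $n_1$. The bounds follow from $\kappa/n\leq\kappa/(n_1-\kappa)$.
\end{IEEEproof}

Combining this with (\ref{epsasym}) gives the following result.

\begin{corollarys}\label{maxcor}
For every sufficiently small $\delta>0$, there is an efficient family of binary maximal-entanglement EAQECCs with relative distance at least $\delta$ and asymptotic rate
\begin{equation}
R\geq1-\frac23\delta\log\frac1\delta-O\left(\delta\log\log\frac1\delta\right).
\end{equation}
\end{corollarys}

The maximal-entanglement EACQCs of \cite{fan} have the factor $2$ here in place of $2/3$.

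\section{Asymptotically Good EACQCs With Prescribed Entanglement}\label{sec5}

We now make $c$ a free parameter. We add a few qubits to the code of Section~\ref{sec3} and use them to adjust the Gram matrix. These qubits are protected by an inner code, while the original qubits are sent as they are. The next lemma describes this partial concatenation.

\begin{lemmas}\label{glue}
Suppose that we are given an efficient $(n_1,\rho_1,d)$ check system with $\rho_1$ even, and an efficient $(n_2,\rho_2,d)$ check system whose Gram matrix has rank $2c_2$. Suppose that
\begin{equation}
k_2=n_2-\rho_2+c_2\geq\rho_1/2.
\end{equation}
Then for every integer $c_1$ with $0\leq c_1\leq\rho_1/2$, there is an efficient $(n_1+n_2,\rho_1+\rho_2,d)$ check system whose Gram matrix has rank $2(c_1+c_2)$.
\end{lemmas}
\begin{IEEEproof}
Let $h_1,\ldots,h_{\rho_1}$ be the first system, with Gram matrix $\Gamma_1$. Let $t_1,\ldots,t_{\rho_2}$ be the second, with Gram matrix $\Gamma_2$ and span $T$. The symplectic dual $T^\perp$ has dimension $2n_2-\rho_2$, and $T\cap T^\perp$ has dimension $\rho_2-2c_2$. Hence the form has rank $2k_2$ on $T^\perp$. We can therefore compute $k_2$ mutually orthogonal pairs $\overline X_i,\overline Z_i\in T^\perp$ with $\langle\overline X_i,\overline Z_i\rangle=1$. They are logical operators of the second code.

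Fix an alternating $\rho_1\times\rho_1$ matrix $\Omega$ of rank $2c_1$. The matrix $\Gamma_1+\Omega$ is alternating too. Symplectic Gram-Schmidt reduction writes it as
\begin{equation}
\Gamma_1+\Omega=\sum_{i=1}^{\ell}(p_i^Tq_i+q_i^Tp_i),
\end{equation}
where $p_i,q_i\in\F_2^{\rho_1}$ are row vectors and $\ell\leq\rho_1/2\leq k_2$. Put
\begin{equation}
\tau_j=\sum_{i=1}^{\ell}(p_{ij}\overline X_i+q_{ij}\overline Z_i),\qquad1\leq j\leq\rho_1.
\end{equation}
The $\tau_j$ lie in $T^\perp$, and their Gram matrix is $\Gamma_1+\Omega$.

On $n_1+n_2$ qubits, take the vectors $(h_j,\tau_j)$ and $(0,t_j)$. They are linearly independent. Their Gram matrix is block diagonal with blocks $\Omega$ and $\Gamma_2$, so it has the required rank.

Let $(v_1,v_2)$ be an error of weight less than $d$ with zero syndrome. The vectors $(0,t_j)$ force $v_2=0$. The vectors $(h_j,\tau_j)$ then force $v_1=0$. Decoding follows the same order. We recover $v_2$ with the second decoder, subtract $\langle\tau_j,v_2\rangle$ from the first $\rho_1$ syndrome bits, and recover $v_1$ with the first decoder.
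\end{IEEEproof}

For the inner code we use AG codes over a smaller field, expanded into qubits as in \cite{clx,fan}. We need one version with no entanglement and one with maximal entanglement.

\begin{lemmas}\label{inner}
Let $u\geq1$ and $e_2\geq2$. Put $G=2^{ue_2}$ and $N_2=(2^u-1)G$. Let $d\geq1$, put $\Lambda=d+G$, and suppose that $2\Lambda\leq N_2$. Then for some even $\rho_2\leq4u(\Lambda-1)$ there are two efficient $(2uN_2,\rho_2,d)$ check systems. The Gram matrix of one is zero, and that of the other is nonsingular.
\end{lemmas}
\begin{IEEEproof}
Use level $e_2$ of the tower with $r=2^u$, over $K=\F_{4^u}$. Its genus satisfies $g\leq G$. Put
\begin{equation}
b=d+2g-2,\quad a=N_2-d,\quad\kappa=d+g-1.
\end{equation}
Then $2g-1\leq b\leq a<N_2$. Let $H$ be a generator matrix of $C(b)$, and let $H_0$ be a parity-check matrix of $C(a)$. By Lemma~\ref{ag}, both have $\kappa$ rows, and both kernels have minimum distance at least $d$. Since $C(b)\subseteq C(a)$, we have $HH_0^T=0$.

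Bring $H$ to the form $[I_\kappa\ A]$, permuting the coordinates if necessary. Apply Lemma~\ref{minor} with $B=AA^T$ and $Y=K\setminus\{0\}$. Put $D=\diag(y,1,\ldots,1)$ and $H_1=HD$. Then $HH_1^T=\diag(y)+AA^T$ is nonsingular. The kernel of $H_1$ is the kernel of $H$ with its coordinates rescaled.

Split the $2uN_2$ qubits into $N_2$ groups of size $2u$. In each group, read the $X$ part of an error in a basis of $K$ over $\F_2$, and the $Z$ part in the trace-dual basis. An error becomes a pair $(x,z)\in K^{N_2}\times K^{N_2}$, and neither vector has larger weight than the error. The symplectic form becomes $\Tr(x\cdot z'+z\cdot x')$, where $\Tr$ is the trace from $K$ to $\F_2$.

For $i=0,1$, take a binary basis of
\begin{equation}
\{(\alpha H,\beta H_i):\alpha,\beta\in K^\kappa\}.
\end{equation}
It has $\rho_2=4u\kappa\leq4u(\Lambda-1)$ elements. The syndrome of $(x,z)$ is equivalent to the pair $Hz^T$, $H_ix^T$. So Lemma~\ref{ag} gives the distance and the decoder. On this space the form is
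\begin{equation}
\Tr\big(\alpha HH_i^T\beta'^T+\alpha'HH_i^T\beta^T\big),
\end{equation}
which is zero for $i=0$ and nondegenerate for $i=1$.
\end{IEEEproof}

We combine the two towers at levels where they have the same bound $G$ on the genus. For positive integers $s$ and $u$, put
\begin{equation}
\nu=\frac{4^s-1}{3}+2u(2^u-1).
\end{equation}

\begin{propositions}\label{finite}
Let $s,u,m,d$ be positive integers with $2s\geq3u$. Put $G=4^{sum}$, where the exponent is the product of $s$, $u$ and $m$, and put $n=\nu G$. Suppose that
\begin{equation}\label{cond}
\left(2+\frac{2s}{3u}\right)(d+G)\leq(2^u-1)G.
\end{equation}
Then there is an even integer $\rho<n$ with
\begin{equation}
\rho\leq\left(\frac{8s}{3}+4u\right)(d+G)
\end{equation}
such that, for every integer $c$ with $0\leq c\leq\rho/2$, there is an efficient nondegenerate $[[n,n-\rho+c,\geq d;c]]_2$ EACQC.
\end{propositions}
\begin{IEEEproof}
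Put $\Lambda=d+G$, $n_1=(4^s-1)G/3$, $N_2=(2^u-1)G$ and $n_2=2uN_2$. Then $n=n_1+n_2$. Put
\begin{equation}
\rho_1=4s\lfloor2\Lambda/3\rfloor.
\end{equation}
The first factor in (\ref{cond}) is at least $3$, and $\Lambda>G$. Hence $u\geq3$, and so $4u2^u\leq(8^u-1)/3\leq(4^s-1)/3$. Using (\ref{cond}) again, we get
\begin{equation}\label{room}
\rho_1\leq4u\cdot\frac{2s}{3u}\Lambda<4u2^uG\leq n_1.
\end{equation}
We also have $2\Lambda\leq N_2\leq3n_1$.

Apply Proposition~\ref{quat} at level $e=um$. By Lemma~\ref{herm}, it gives an efficient check system on $n_1$ qubits with at most $\rho_1$ vectors. By (\ref{room}), we can add independent vectors until there are exactly $\rho_1$. This affects neither the distance guarantee nor the decoder.

Apply Lemma~\ref{inner} at level $e_2=2sm$. It gives two efficient $(n_2,\rho_2,d)$ check systems, with $c_2=0$ and $c_2=\rho_2/2$. For both of them, (\ref{cond}) gives
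\begin{equation}\label{logical}
k_2\geq n_2-\rho_2\geq2u(N_2-2\Lambda)\geq\frac{4s}{3}\Lambda\geq\frac{\rho_1}{2}.
\end{equation}
So Lemma~\ref{glue} applies. Put $\rho=\rho_1+\rho_2$. It satisfies the stated upper bound, and $\rho<n$ by (\ref{room}) and (\ref{logical}).

The first inner code gives every $c$ in $[0,\rho_1/2]$. The second gives every $c$ in $[\rho_2/2,\rho/2]$. These ranges cover $[0,\rho/2]$, because
\begin{equation}
\rho_1\geq\frac{8s}{3}(\Lambda-1)\geq4u(\Lambda-1)\geq\rho_2.
\end{equation}
Lemma~\ref{ea} completes the proof.
\end{IEEEproof}

Taking $d=\lceil\delta n\rceil$ and letting $m\to\infty$ gives the asymptotic form.

\begin{corollarys}\label{presc}
Suppose that $2s\geq3u$ and
\begin{equation}\label{cond2}
\left(2+\frac{2s}{3u}\right)(\delta\nu+1)<2^u-1.
\end{equation}
Then for all large $m$, Proposition~\ref{finite} gives codes of relative distance at least $\delta$, with any amount of entanglement from none to maximal, and
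\begin{equation}\label{bpresc}
\limsup\Delta\leq\left(\frac{8s}{3}+4u\right)\left(\delta+\frac1\nu\right).
\end{equation}
\end{corollarys}

The term $4u$ is the price of controlling the entanglement. The inner code has relative distance of order at least $1/\log^3(1/\delta)$ in the choice below, which is far larger than $\delta$. This is why a small field suffices for it and the price is of lower order.

\begin{theorems}\label{main}
There are absolute constants $\delta_0>0$ and $A_0$ with the following property. For every $0<\delta<\delta_0$ and every $\theta\in[0,1]$, there is a family of nondegenerate $[[n,k,\geq\delta n;c]]_2$ EACQCs with $n\to\infty$, with
\begin{equation}
c=\left\lfloor\theta\,\frac{n-k+c}{2}\right\rfloor,
\end{equation}
and with
\begin{equation}\label{mainbound}
\limsup\frac{n-k+c}{n}\leq\frac43\delta\log\frac1\delta+A_0\,\delta\log\log\frac1\delta.
\end{equation}
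They are standard QECCs if $\theta=0$ and have maximal entanglement if $\theta=1$. Given $n$, the designed distance $d=\lceil\delta n\rceil$ and $c$, the code and its encoder are constructed deterministically in polynomial time. Every error of weight at most $(d-1)/2$ is recovered from its syndrome in polynomial time.
\end{theorems}
\begin{IEEEproof}
Choose $L$ and $s$ as in (\ref{schoice}), and put $u=\lceil2\log L\rceil$. Then $L^2\leq2^u<2L^2$, and $2s\geq3u$ for small $\delta$. Since $4^s<4L/\delta$,
\begin{equation}
\delta\nu\leq\frac43L+2u2^u\delta=O(L).
\end{equation}
Also $2+2s/(3u)=O(L/\log L)$. The left side of (\ref{cond2}) is therefore $O(L^2/\log L)$, while the right side is at least $L^2-1$. So (\ref{cond2}) holds for all sufficiently small $\delta$.

Take $c=\lfloor\theta\rho/2\rfloor$ in Proposition~\ref{finite}, and recall that $\rho=n-k+c$. For small $\delta$ we have $1/\nu\leq3/(4^s-1)\leq4\delta/L$. Moreover,
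\begin{equation}
\frac{8s}{3}+4u\leq\frac43L+\frac{28}{3}\log L+\frac{20}{3}.
\end{equation}
Substituting both estimates into (\ref{bpresc}) gives
\begin{align}
\limsup\Delta&\leq\delta\left(1+\frac4L\right)\left(\frac43L+\frac{28}{3}\log L+\frac{20}{3}\right)\nonumber\\
&=\frac43\delta L+O(\delta\log L).
\end{align}
This is (\ref{mainbound}). The statements on construction and decoding follow from Proposition~\ref{finite} and Lemma~\ref{ea}.
\end{IEEEproof}

The case $\theta=0$ can also be compared with two existence bounds for standard QECCs. The Calderbank-Shor bound $1-2H_2(\delta)$ \cite{cs} has the coefficient $2$. The bound $1-H_2(\delta)-H_2(2\delta/3)$ for enlarged codes \cite{cel} has the coefficient $5/3$. For all sufficiently small $\delta$, the explicit codes of Theorem~\ref{main} have a higher rate than both.

Table~\ref{tab} lists values of the closed formulas. The maximal-entanglement bound (\ref{bmax}) is below all of (\ref{bfan})--(\ref{bkt}) in every column. The bound (\ref{bpresc}) for prescribed entanglement has a larger second-order term. It is worse than (\ref{bfan}) and (\ref{bmat}) at $\delta=2^{-12}$, and better than both in the other three columns.

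\begin{table*}[!t]
\caption{Bounds on $\Delta/\delta$, rounded to one decimal. Smaller is better. The parameter $\mu$ is optimized. In the four columns, (\ref{bmax}) uses $s=9,13,23,34$, and (\ref{bpresc}) uses $(s,u)=(8,5),(12,5),(23,7),(33,7)$.}
\label{tab}
\centering
\begin{tabular}{llcrrrr}
\toprule
Bound & Entanglement & Coefficient & $\delta=2^{-12}$ & $2^{-20}$ & $2^{-40}$ & $2^{-60}$\\
\midrule
Fan \emph{et al.}, (\ref{bfan}) & maximal & $4$ & 48.0 & 80.0 & 160.0 & 240.0\\
Matsumoto and Matsumoto-\"Ozbudak, (\ref{bmat}) & none or prescribed & $10/3$ & 40.7 & 67.3 & 134.0 & 200.7\\
Hermitian construction on AG codes, (\ref{bherm}) & maximal & $2$ & 26.0 & 42.0 & 82.0 & 122.0\\
Katsman-Tsfasman codes, (\ref{bkt}) & not controlled & $3/2$ & 27.0 & 39.8 & 71.2 & 102.1\\
\midrule
Proposition~\ref{maxent}, (\ref{bmax}) & maximal & $4/3$ & 25.2 & 36.3 & 64.2 & 91.7\\
Corollary~\ref{presc}, (\ref{bpresc}) & any, including none & $4/3$ & 49.0 & 61.7 & 93.5 & 121.4\\
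\midrule
GV bound, (\ref{gv}), not explicit & any & $1$ & 15.0 & 23.0 & 43.0 & 63.0\\
\bottomrule
\end{tabular}
\end{table*}

\section{Conclusion and Discussion}\label{sec6}

We constructed explicit binary entanglement-assisted codes with net redundancy $(4/3+o(1))\delta\log(1/\delta)$ as $\delta\to0$. The same coefficient holds for every amount of entanglement, and all the codes have polynomial-time decoders. The previous coefficients were $4$ for the EACQCs of \cite{fan}, $10/3$ for prescribed entanglement, and $3/2$ for codes obtained from the Katsman-Tsfasman bound.

The number $4/3$ is the product of two factors. A factor $2$ comes from the Drinfeld-Vl\u{a}du\c{t} bound, which forces the field to have about $\delta^{-2}$ elements. The factor $2/3$ is the number of checks over that field per unit of distance. Lowering it to $1/2$, the value known for binary codes, would make the GV bound explicit to first order. This problem remains open, as does the construction of explicit codes on the GV bound at a fixed relative distance.

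\begin{thebibliography}{99}
\bibitem{crss} A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A. Sloane, ``Quantum error correction via codes over GF(4),'' \emph{IEEE Trans. Inf. Theory}, vol. 44, pp. 1369--1387, 1998.
\bibitem{bdh} T. Brun, I. Devetak, and M.-H. Hsieh, ``Correcting quantum errors with entanglement,'' \emph{Science}, vol. 314, pp. 436--439, 2006.
\bibitem{wb} M. M. Wilde and T. A. Brun, ``Optimal entanglement formulas for entanglement-assisted quantum coding,'' \emph{Phys. Rev. A}, vol. 77, 064302, 2008.
\bibitem{ghmr} C. Galindo, F. Hernando, R. Matsumoto, and D. Ruano, ``Entanglement-assisted quantum error-correcting codes over arbitrary finite fields,'' \emph{Quantum Inf. Process.}, vol. 18, 116, 2019.
\bibitem{yz} C. Yuan and R. Zhu, ``A $\Theta(n)$-multiplicative improvement of the Gilbert-Varshamov bound for linear and quantum codes,'' arXiv:2611.16447, 2026.
\bibitem{mstw} T. Mittal, S. Srivastava, M. Tulsiani, and M. Wootters, ``Random quantum LDPC codes approaching the Gilbert-Varshamov bound,'' arXiv:2610.02648, 2026.
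\bibitem{alt} A. Ashikhmin, S. Litsyn, and M. A. Tsfasman, ``Asymptotically good quantum codes,'' \emph{Phys. Rev. A}, vol. 63, 032311, 2001.
\bibitem{clx} H. Chen, S. Ling, and C. Xing, ``Asymptotically good quantum codes exceeding the Ashikhmin-Litsyn-Tsfasman bound,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, pp. 2055--2058, 2001.
\bibitem{mat} R. Matsumoto, ``Improvement of Ashikhmin-Litsyn-Tsfasman bound for quantum codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, pp. 2122--2124, 2002. See also arXiv:quant-ph/0107129.
\bibitem{pereira} F. R. F. Pereira, R. Pellikaan, G. G. La Guardia, and F. M. de Assis, ``Entanglement-assisted quantum codes from algebraic geometry codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, pp. 7110--7120, 2021.
\bibitem{mo} R. Matsumoto and F. \"Ozbudak, ``Asymptotically good construction of EAQECC with controlled amount of entanglement,'' arXiv:2611.35348, 2026.
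\bibitem{pnas} J. Fan, J. Li, Y. Zhou, M.-H. Hsieh, and H. V. Poor, ``Entanglement-assisted concatenated quantum codes,'' \emph{Proc. Natl. Acad. Sci. USA}, vol. 119, e2202235119, 2022.
\bibitem{fan} J. Fan, W. Cheng, G. Luo, Z. Li, and M. Cao, ``Entanglement-assisted concatenated quantum codes: Parameters and asymptotic performance,'' arXiv:2501.04921, 2025.
\bibitem{kt} G. L. Katsman and M. A. Tsfasman, ``A remark on algebraic geometric codes,'' \emph{Contemp. Math.}, vol. 93, pp. 197--199, 1989.
\bibitem{wirtz} M. Wirtz, ``On the parameters of Goppa codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 34, pp. 1341--1343, 1988.
\bibitem{cr} A. Couvreur and H. Randriambololona, ``Algebraic geometry codes and some applications,'' arXiv:2009.01281, 2020.
\bibitem{jensen} J. M. Jensen, ``Cyclic concatenated codes with constacyclic outer codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 38, pp. 950--959, 1992.
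\bibitem{dz} I. I. Dumer and V. A. Zinoviev, ``Some new maximal codes over GF(4),'' \emph{Probl. Peredachi Inf.}, vol. 14, no. 3, pp. 24--34, 1978.
\bibitem{carlet} C. Carlet, S. Mesnager, C. Tang, Y. Qi, and R. Pellikaan, ``Linear codes over $\F_q$ are equivalent to LCD codes for $q>3$,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, pp. 3010--3017, 2018.
\bibitem{catalytic} T. A. Brun, I. Devetak, and M.-H. Hsieh, ``Catalytic quantum error correction,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, pp. 3073--3089, 2014.
\bibitem{ls} P. Lison\v{e}k and V. Singh, ``Quantum codes from nearly self-orthogonal quaternary linear codes,'' \emph{Des. Codes Cryptogr.}, vol. 73, pp. 417--424, 2014.
\bibitem{gs} A. Garcia and H. Stichtenoth, ``On the asymptotic behaviour of some towers of function fields over finite fields,'' \emph{J. Number Theory}, vol. 61, pp. 248--273, 1996.
\bibitem{shum} K. W. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth, and V. Deolalikar, ``A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert-Varshamov bound,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, pp. 2225--2241, 2001.
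\bibitem{sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed. Springer, 2009.
\bibitem{fr} G.-L. Feng and T. R. N. Rao, ``Decoding algebraic-geometric codes up to the designed minimum distance,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, pp. 37--45, 1993.
\bibitem{gmr} O. Geil, R. Matsumoto, and D. Ruano, ``Feng-Rao decoding of primary codes,'' \emph{Finite Fields Appl.}, vol. 23, pp. 35--52, 2013.
\bibitem{cs} A. R. Calderbank and P. W. Shor, ``Good quantum error-correcting codes exist,'' \emph{Phys. Rev. A}, vol. 54, pp. 1098--1105, 1996.
\bibitem{cel} G. Cohen, S. Encheva, and S. Litsyn, ``On binary constructions of quantum codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, pp. 2495--2498, 1999.
\end{thebibliography}

\end{document}
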